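# Almost Global Synchronization of Coupled Skew Tent Maps: The Exact Coupling Range

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines exactly when two symmetrically coupled skew tent maps synchronize from almost every initial condition. Let $a$ be the position of the peak and $\varepsilon$ the coupling strength. Contraction analysis gives the sufficient condition $|1-2\varepsilon|<\min(a,1-a)$. We prove that, for every $a$, almost every orbit synchronizes as soon as $|1-2\varepsilon|<a^a(1-a)^{1-a}$, that is, whenever the transverse Lyapunov exponent is negative. For all other couplings, apart from one borderline case of the symmetric map, almost every orbit approaches the synchronized state and leaves it infinitely often. The proof does not require the coupled map to be expanding.

## I. INTRODUCTION

This paper concerns the gap between global and local criteria for the synchronization of chaotic maps. Botero and Slotine [2] used contraction analysis to obtain coupling strengths that synchronize every orbit. Their first example is a pair of skew tent maps, for which they find $0.35<\varepsilon<0.65$ when $a=0.7$. The transverse Lyapunov exponent is negative on a much larger interval. This gives the synchronized state a basin of positive measure [1], [5], [9], but does not by itself exclude other attractors. For coupled logistic maps and for discontinuous maps, a negative exponent can coexist with persistent asynchronous motion [3], [8].

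The coupled skew tent maps were studied by Pikovsky and Grassberger [9], and Hasler and Maistrenko [5] described the locally riddled basin. The closest earlier work is by Glendinning [4]. For a restricted set of parameters he found a transitive planar region, inside which the diagonal is a Milnor attractor that he describes as attracting almost all points. No priority is claimed here for synchronization at those parameters. The symmetric tent map, for which the two criteria have the same threshold, is treated in [6]. Li, Lin, Wang and Yau [7] proved intermittent behaviour for the symmetric map and for weakly coupled maps close to it. Zhang and Wang [11] treated stronger coupling for certain piecewise linear maps. The arguments of [7] and [11] rest on expansion of the coupled map.

The present work settles the question for all values of $a$ and $\varepsilon$. Following convex sets until they reach the diagonal is an idea taken from [7]. Weighting cells by inverse Jacobians is standard for piecewise linear maps [10], and the random walk picture near the diagonal goes back to [9]. Two ingredients are new. The first is a weighted count of cells that replaces expansion. The second is an estimate for thin cells that always arrive at the diagonal perpendicularly.

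## II. Mathematical Foundations

### A. The coupled system

Fix $0<a<1$ and put $b=1-a$. Let $f(x)=x/a$ on $[0,a]$ and $f(x)=(1-x)/b$ on $[a,1]$. Consider

$$x_{n+1}=(1-\varepsilon)f(x_n)+\varepsilon f(y_n),\qquad y_{n+1}=\varepsilon f(x_n)+(1-\varepsilon)f(y_n).\tag{1}$$

Write

$$c=|1-2\varepsilon|,\qquad d_n=|x_n-y_n|,\qquad \lambda_\perp=\log c-a\log a-b\log b .$$

For $\varepsilon=1/2$ the maps synchronize in one step. The other couplings are covered by the main result.

***Theorem 1.*** *Let $0<a<1$, $0<\varepsilon<1$ and $\varepsilon\ne1/2$. The following hold for Lebesgue almost every initial condition in $[0,1]^2$.*

1. *If $\lambda_\perp<0$, then $d_n\to0$ and $\frac1n\log d_n\to\lambda_\perp$.*
2. *If $\lambda_\perp\ge0$ and $(a,c)\neq(\frac12,\frac12)$, then $\liminf d_n=0$ and $\limsup d_n\ge\eta$, where $\eta>0$ depends only on $a$ and $\varepsilon$.*
3. *If $a=c=\frac12$, then $d_n\to0$.*

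### B. The four affine pieces

System (1) commutes with the exchange of $x$ and $y$, and replacing $\varepsilon$ by $1-\varepsilon$ exchanges its outputs. We may therefore assume $\varepsilon<1/2$ and sort the coordinates after each step. This defines a continuous map $T$ of the triangle $\Omega=\{0\le x\le y\le1\}$.

We use the *mean* $s=(x+y)/2$ and the *height* $d=y-x$ as coordinates. A segment is *vertical* if $s$ is constant on it. Put
$$A=\max(a,b),\qquad B=\min(a,b),\qquad \tau=A-B.$$

The segment $\Gamma$ from $(a,a)$ to $(0,1)$, on which $f(x)=f(y)$, is mapped into the diagonal. It divides $\Omega$ into two *sides*. Call the coordinate with the smaller value of $f$ *outer* and the other one *inner*. On the left side the outer coordinate is $x\le a$, and we set $p=a$. On the right side it is $y\ge a$, and we set $p=b$. Let $q=1-p$, and define the *depths*
$$\alpha=1-f(\text{outer})\ \ge\ \beta=1-f(\text{inner}).$$

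Each side consists of two closed triangular *pieces*. On the *aligned* piece both coordinates lie on the same branch of $f$, and $d\le2|s-a|$. On the *crossed* piece $x\le a\le y$. The map $T$ is affine and invertible on each piece, so preimages of null sets are null. With primes for images and $J$ for the absolute Jacobian,

$$\begin{aligned}
&\text{aligned:}&&J=c/p^2,\quad s'=f(s),\quad d'=cd/p;\\
&\text{crossed:}&&J=c/(pq),\quad d=p\alpha+q\beta,\quad s'=1-\tfrac{\alpha+\beta}2,\quad d'=c(\alpha-\beta).
\end{aligned}\tag{2}$$

Consequently

$$\frac{d'}{J}=\pi\rho\, d,\qquad (\pi,\rho)=\begin{cases}(p,\,1)&\text{on an aligned piece,}\\ (q,\,1-\beta/d)&\text{on a crossed piece.}\end{cases}\tag{3}$$

Thus $\rho\le1$, and the two weights $\pi$ on one side add up to one. Identity (3) is the substitute for expansion.

### C. Descendants of convex sets

For a word $w=w_1\dots w_m$ of pieces, let $Z_w$ be the set of $z$ with $T^{j-1}z\in w_j$ for all $j$. It is convex, and $T^m$ is affine on it, with Jacobian $J_w$. Only cells $Z_w$ with nonempty interior are considered.

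For a convex set $Q$, let $D(Q)$ be its maximal height and $L(Q)$ the length of its projection on the $s$ axis. A *polygon* always means a closed convex polygon in $\Omega$ with positive area $|Q|$.

***Definition 1.*** If $Q\cap Z_w$ has positive area, then $Q_w=T^m(Q\cap Z_w)$ is a *descendant* of $Q$ of generation $m$. Descendants of generation one are *children*. For $0<\theta<1$ put

$$\mu_w=\frac{|Q\cap Z_w|}{|Q|},\qquad \xi_w=\frac{D(Q_w)}{J_wD(Q)},\qquad H_m(Q)=\sum_{|w|=m}\mu_w^{1-\theta}\xi_w^{\theta}.$$

A set *splits* if it has children coming from both sides. The number of generations $j<m$ at which $Q_{w_1\dots w_j}$ splits is denoted by $\nu(w)$.

The same definitions apply to a segment $S$, with length fractions $\ell_w$ in place of $\mu_w$. To break ties when $S$ runs along an edge, mark one of the two half-planes bounded by its line, chosen to meet the interior of $\Omega$. A word $w$ is used when $S\cap Z_w$ has positive length and $Z_w$ has interior points in that half-plane. Descendants inherit the mark, and $\sum\ell_w=1$.

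***Definition 2.*** A segment is *exceptional* if each of its descendants that meets the diagonal, itself included, is vertical.

The numbers $\mu_w,\ell_w,\xi_w$ are multiplicative over generations. By (3), a child has $\xi_i\le\pi$. Hence $\sum\xi_i\le1$ for a set that does not split, and $\sum\xi_i\le2$ always.

A linear coordinate has a concave density on a polygon. This has two consequences.

- **(F1)** A strip covering a fraction $\ell$ of the range of the coordinate holds at most a fraction $2\ell$ of the area.
- **(F2)** On the middle third of a range of length $L$, the probability density is at least $1/(3L)$.

## III. Area Estimates for the Coupled Map

The results of this section hold for all parameters.

***Lemma 1.*** *There is $\rho_0<1$ such that $\prod_{j=0}^5\rho(T^jz)\le\rho_0$ whenever $w$ consists of six crossed pieces, $z\in Z_w$ and $d(T^6z)>0$.*

*Proof.* Otherwise some $Z_w$ contains a sequence of interior points whose depths $(\alpha_j,\beta_j)$ at times $j=0,\dots,5$ satisfy $0<\beta_j\to0$.

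The point at time $j+1$ has coordinates $1-(1-\varepsilon)\alpha_j-\varepsilon\beta_j$ and $1-\varepsilon\alpha_j-(1-\varepsilon)\beta_j$. According as it lies on the right side (R) or the left side (L), we get

$$\begin{aligned}
\text{R:}\quad&(1-\varepsilon)\alpha_j=b+a\beta_{j+1}-\varepsilon\beta_j,& b(1-\varepsilon)\alpha_{j+1}&=bc-\varepsilon a\beta_{j+1}-c\beta_j;\\
\text{L:}\quad&\varepsilon\alpha_j=b-b\beta_{j+1}-(1-\varepsilon)\beta_j,& a\varepsilon\alpha_{j+1}&=bc-(1-\varepsilon)b\beta_{j+1}-c\beta_j.
\end{aligned}$$

Let the $\beta_j$ tend to zero and compare the two expressions for $\alpha_{j+1}$. Two consecutive sides then impose a condition:

- RR requires $c=b$;
- RL requires $c\varepsilon=b(1-\varepsilon)$;
- LR requires $c(1-\varepsilon)=a\varepsilon$;
- LL requires $c=a$, which gives $\alpha_j\to b/\varepsilon=2$ and is impossible.

The conditions for RR and RL are incompatible. So the sides at times $1,\dots,5$ contain RRR or LRL, say at times $j+1,j+2,j+3$.

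For RRR we have $c=b$ and $\varepsilon=a/2$. The exact formulas give
$$a\beta_{j+2}+\beta_j=\varepsilon(1-a/b)\beta_{j+1}<\varepsilon\beta_{j+1},$$
and likewise with $j+1$ in place of $j$. Hence $\beta_{j+1}<\varepsilon\beta_{j+2}<(a/4)\beta_{j+1}$, a contradiction.

For LRL the two conditions imply $b(1-\varepsilon)^2=a\varepsilon^2$. The exact formulas then give $a\beta_{j+2}=-\beta_j<0$, again a contradiction. ∎

***Lemma 2.*** *There are $C,\gamma>0$ such that every polygon and every exceptional segment satisfies*
$$\sum_{|w|=m}2^{-\nu(w)}\xi_w\le Ce^{-\gamma m}.$$

*Proof.* Cut $w$ into blocks of six letters, and let $k(w)$ count the blocks made only of crossed pieces. Apply (3) along the orbit that realizes the maximal height of the descendant. Lemma 1 gives $\xi_w\le\rho_0^{k(w)}\prod_j\pi(w_j)$.

Now generate a random word letter by letter. If the current descendant splits, choose a side by a fair coin. If not, choose the side it occupies, or the left side if there is no current descendant. Then choose the aligned or the crossed piece with probabilities $p$ and $q$.

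Each word in the sum has probability $2^{-\nu(w)}\prod_j\pi(w_j)$. Given the past, each block is entirely crossed with probability at least $B^6$. The sum is therefore at most
$$\mathbb E\rho_0^{k(w)}\le\big(1-(1-\rho_0)B^6\big)^{\lfloor m/6\rfloor}.\qquad∎$$

***Lemma 3.*** *Let $Y\subset\Omega$ be measurable, with $T^{-1}Y\subset Y$. Suppose that, for some $m$, $\theta$ and $\sigma>0$, every polygon with $|Q\cap Y|<\sigma|Q|$ satisfies $H_m(Q)\le1/2$. Then $Y$ has full measure.*

*Proof.* Put $X(Q)=D(Q)/|Q|$. Then $X\ge1$ and $X(Q_w)=X(Q)\xi_w/\mu_w$.

Choose $z$ uniformly in any polygon $Q^0$, and let $Q^j$ be the descendant of generation $jm$ determined by the itinerary of $z$. Given that itinerary, $T^{jm}z$ is uniform in $Q^j$, and the conditional expectation of $X(Q^{j+1})^\theta$ is $H_m(Q^j)X(Q^j)^\theta$.

Let $N$ be the first $j$ with $|Q^j\cap Y|\ge\sigma|Q^j|$. Then
$$\mathbb P(N\ge j)\le\mathbb E\big[1_{N\ge j}X(Q^j)^\theta\big]\le2^{-j}X(Q^0)^\theta .$$
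So $N$ is finite almost surely. Conditioning on the itinerary up to generation $Nm$ gives $|Q^0\cap Y|\ge\sigma|Q^0|$. As $Q^0$ is arbitrary, the complement of $Y$ has no density point in the interior of $\Omega$. ∎

## IV. Application to Synchronization

Throughout this section $\lambda_\perp<0$, and $Y$ is the set of points whose height tends to zero. If $a=1/2$, then $d_{n+1}\le2c\,d_n$ with $2c<1$, so $Y=\Omega$. We therefore assume $\tau>0$.

### A. Flat polygons

Let $P_n(s)$ be the length of the monotonicity interval of $f^n$ containing $s$. It is the product of the lengths of the first $n$ branches visited by $s$. Under Lebesgue measure, which $f$ preserves, these branches are independent with probabilities $a$ and $b$. Hence

$$\log\big(c^n/P_n(s)\big)\ \text{ is a random walk whose steps have mean }\lambda_\perp .\tag{4}$$

While the orbit of $(s,d)$ stays in aligned pieces, it equals $(f^n(s),\,dc^n/P_n(s))$.

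***Lemma 4.*** *There is $K_0>0$ such that every polygon with $D(Q)\le K_0L(Q)$ satisfies $|Q\cap Y|\ge(B/72)|Q|$.*

*Proof.* The orbit of $(s,d)$ stays aligned forever if
$$d<r(s):=\inf_{n\ge0}2|f^n(s)-a|\,P_n(s)\,c^{-n}.$$
For almost every $s$, the Borel–Cantelli lemma shows that $|f^n(s)-a|$ is never zero and is eventually at least $n^{-2}$. By (4), for almost every $s$ we have $r(s)>0$, and $(s,d)\in Y$ whenever $d<r(s)$. Choose $r_0<1/2$ so that $E=\{s\in[\frac14,\frac34]:r(s)>r_0\}$ has measure at least $1/4$.

The middle third of the projection of $Q$ contains a monotonicity interval $I$ of some $f^n$ with $|I|\ge BL(Q)/6$. Indeed, the successive such intervals around its midpoint shrink by factors of at least $B$.

Let $s\in I$ and $f^n(s)\in E$. In the infimum defining $r(s)$, the terms of index $j\ge n$ are at least $|I|\,r(f^ns)$. For $j<n$, the number $|f^j(s)-a|P_j(s)$ is the distance from $s$ to an endpoint of an interval containing $I$. It is therefore at least $|I|/4$. Thus $r(s)>r_0|I|$.

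Take $K_0=r_0B/6$. The points of $Q$ above a set of means of measure at least $BL(Q)/24$ lie in $Y$. Now apply (F2). ∎

### B. Exceptional segments

A thin polygon that reaches the diagonal vertically does not flatten as required by Lemma 4. The next lemma deals with this obstruction.

***Lemma 5.*** *There is $\theta\in(0,1)$ such that $H_m(S)\to0$ as $m\to\infty$, uniformly over all exceptional segments $S$.*

*Proof.* We construct a function $\Psi$ on exceptional segments, bounded above and away from zero. For the children $S_i$ of $S$, put $g_i=\xi_i\Psi(S_i)/\Psi(S)$. We will find $\theta$ and $\delta>0$ such that

$$U_\theta(S):=\sum_i\ell_i^{1-\theta}g_i^\theta\ \le\ \begin{cases}1&\text{always,}\\1-\delta&\text{if $S$ splits.}\end{cases}\tag{5}$$

This suffices. Iterating (5) bounds the contribution to $H_m$ of the words with $\nu(w)\ge j$ by $C'(1-\delta)^j$. By Hölder's inequality and Lemma 2, the other words contribute at most $(2^jCe^{-\gamma m})^\theta$. Choose $j$ large, and then $m$.

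Hölder's inequality also gives $U_\theta\le(\sum g_i)^\theta$, so it is enough to bound $\sum g_i$ whenever that is possible.

**Geometry of a split.** A splitting segment crosses $\Gamma$ at a point where $\alpha=\beta=h>0$. Its crossed children meet the diagonal, so they are vertical. By (2), the sum of the depths is constant along its crossed part.

Parametrize $S$ by $t\in[-t_-,t_+]$, so that near $t=0$ the coordinates on the branches of lengths $A$ and $B$ have depths $h+t$ and $h-t$. Then $d=h+\tau t$ and $|ds/dt|=1/2$. In particular
$$D:=D(S)=h+\tau t_+,\qquad t_-\le h/\tau .$$
By (2), the children are as follows.

| Range of $t$ | Piece | $D\xi_i$ |
|---|---|---|
| $t>h$ | aligned, $p=A$ | $AD$ |
| $0<t<h$ | crossed, $p=A$ | $2AB\min(t_+,h)$ |
| $-h<t<0$ | crossed, $p=B$ | $2AB\min(t_-,h)$ |
| $t<-h$ | aligned, $p=B$ | $2B^2h$ |

**Case 1: $\tau\le1/7$.** The weighted arithmetic-geometric mean inequality gives $c<A^AB^B\le A^2+B^2\le25/49$.

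Let $N(S)\le1$ be the length of $S$ in the norm $\max(|\delta s|,\frac34|\delta d|)$. An aligned step multiplies this norm by at most $1/p$. In a crossed step,
$$|\delta s'|\le\frac{\tau|\delta s|+\frac12|\delta d|}{2AB},\qquad|\delta d'|\le\frac{c\,(|\delta s|+\frac\tau2|\delta d|)}{AB}.$$
The norm is thus multiplied by at most
$$\frac{\max\big(\tau+\frac23,\ c(\frac32+\tau)\big)}{2AB}\le\frac{0.84}{2AB}\le\frac{0.98}{A}.$$
Writing $N_\times$ for the length of the crossed part of $S$, we obtain

$$\sum\xi_iN(S_i)\le N(S)-0.02\,N_\times.\tag{6}$$

Let $\chi(S)=A^j$, where $j$ is the largest number in $\{0,1,2\}$ such that $S$ has only one descendant of generation $j$. Put $\Psi=\chi+KN$, with $K$ chosen below.

If $S$ does not split, then $\sum\xi_i\chi(S_i)\le\chi(S)$, because an only child has $\xi\le A$. Together with (6), this gives $\sum g_i\le1$.

If $S$ splits, then $\chi(S)=1$, and one of four situations occurs.

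- There is no aligned child. Then $\sum\xi_i\le2AB(t_++h)/(h+\tau t_+)\le2B<1$.
- $D\ge5h$. Then $\sum\xi_i\le A+4B/5<1$.
- $D<5h$ and $h\le h_0$, for a small constant $h_0$. Since $t_\pm\le4h/\tau$, the segment is close to $(a,a)$. Its children are close to $(1,1)$, and their images are close to $(0,0)$. Hence $\chi(S_i)=A^2$ and $\sum\xi_i\chi(S_i)\le2A^2<1$.
- There is an aligned child and $h>h_0$. Then $N_\times\ge h_0/2$. With $K=200/h_0$, (6) gives $\sum\xi_i\Psi(S_i)\le2+KN(S)-2=\Psi(S)-1$.

In each situation $\sum\xi_i\Psi(S_i)$ falls short of $\Psi(S)$ by a fixed positive amount. Since $\Psi$ is bounded, (5) holds with $\theta=1/2$.

**Case 2: $\tau>1/7$.** Put $\Psi(S)=A/2$ if $S$ meets the diagonal, and $\Psi(S)=1$ otherwise. If $S$ neither splits nor meets the diagonal, then $\sum g_i\le1$.

For the remaining segments we use the following principle. Suppose $(\ell_i,g_i)$ ranges over a compact family on which
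$$\sum\ell_i\log(g_i/\ell_i)<0,$$
where terms with $\ell_i=0$ are omitted. Each member has $U_\theta<1$ for small $\theta$. The sets $\{U_\theta<1\}$ are open, and they grow as $\theta$ decreases, by the power mean inequality. So $\max U_\theta<1$ for all sufficiently small $\theta$.

*Segments meeting the diagonal.* Such a segment is vertical and does not split. Its mean is not $a$, since no vertical segment in $\Omega$ ends at $(1,1)$. Its part of height at most $d_0=2|s-a|$ is aligned. If this is all of $S$, then $g_1=p<1$.

Otherwise let $r=d_0/D(S)$. On the crossed part, (2) gives $d'/J=qd_0+(q-p)(d-d_0)/2$. Hence
$$\ell_1=r,\quad g_1=pr,\qquad \ell_2=1-r,\quad g_2\le\tfrac2A\Big(qr+\tfrac12(q-p)^+(1-r)\Big).$$
Take this upper bound for $g_2$, with $r\in[0,1]$, as the compact family. At $r=1$ the logarithmic sum is $\log p<0$. For $r<1$, put $u=r/(1-r)$. The sum is negative exactly when

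$$p^u\Big(qu+\tfrac12(q-p)^+\Big)<A/2.\tag{7}$$

For $p=A$, the left side of (7) is at most $B/(e\log(1/A))$. With $R=1/A\le7/4$, it suffices to note that
$$\frac{R-1}{\log R}\le\frac{3/4}{\log(7/4)}<1.35<\frac e2 .$$

For $p=B$, put $\lambda=\log(1/B)\ge\log(7/3)$. Inequality (7) reads $e^{\lambda u}-2u>1-B/A$, which is clear if $\lambda\ge2$. Otherwise $R=2/\lambda$ lies in $(1,2.37)$. The minimum of the left side is $R-R\log R$, and
$$\frac BA=\frac1{e^\lambda-1}>\frac1\lambda-\frac12=\frac{R-1}2 .$$
It therefore suffices that $R\log R\le\frac32(R-1)$. This holds at $R=1$ and at $R=2.37$, and hence in between by convexity.

*Splitting segments.* Here $\Psi(S)=1$, and the two crossed rows of the table are multiplied by $A/2$. Three situations are immediate.

- If $t_+\le h$, then $\sum g_i\le2A^2B+2B^2\le2B<1$.
- If $t_+>h$ and $t_-\le h$, then $D\ge2Ah$ and $\sum g_i\le A+AB<1$.
- If $D\ge4h$, then $\sum g_i\le A+B/2<1$.

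The remaining segments have four children. Rescale so that $h=1$, and write
$$t_+=1+u,\qquad t_-=1+v,\qquad M=u+2,\qquad \Lambda=M+v .$$
Then $D=2B+\tau M$, and $(u,v)$ lies in the compact set $[0,3/\tau]\times[0,1/\tau]$. Bounding $\Psi$ by $1$ on the aligned children, $\Lambda$ times the logarithmic sum is at most

$$F=u\log\frac{A\Lambda}{u}+2\log\frac{A^2B\Lambda}{D}+v\log\frac{2B^2\Lambda}{vD}.$$

Gibbs' inequality gives
$$v\log\frac{2B^2\Lambda}{vD}+M\log\frac{(D-2B^2)\Lambda}{MD}\le0 .$$
Note that $D-2B^2=\tau M+2AB$. Put $\zeta=\tau M/(\tau M+2AB)\in(0,1)$ and $k=AB^2/\tau$. Subtracting the last inequality from $F$, and then using $\log X\le X-1$, we find

$$\begin{aligned}F&\le u\log\frac{M(1-B\zeta)}u+2\log\frac{A^2B\zeta}{\tau}\\&\le2-BM\zeta+2\log\frac{A^2B\zeta}\tau\;=\;2\Big(1-\frac{k\zeta^2}{1-\zeta}+\log\frac{kA\zeta}{B}\Big).\end{aligned}$$

The quantity $A^2B/\tau=(\tau^{-1}+1-\tau-\tau^2)/8$ decreases in $\tau$. It is below $0.35<1/e$ at $\tau=0.42$. Hence $F<0$ for $\tau\ge0.42$.

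For $1/7\le\tau\le0.42$, use $\zeta^2/(1-\zeta)\ge3\zeta-1$ and $\log(3k\zeta)\le3k\zeta-1$. They give
$$\frac F2\le k+\log\frac{A}{3B}=\frac{\tau^{-1}-1-\tau+\tau^2}8+\log\frac{1+\tau}{3(1-\tau)} .$$
The right side is convex in $\tau$. It equals $\frac{36}{49}+\log\frac49<-0.07$ at $\tau=1/7$, and it is below $-0.06$ at $\tau=0.42$. Hence $F<0$ here too.

These bounds are uniform in $u$ and $v$, so they also hold on the boundary of the compact set. The principle above now yields (5). ∎

### C. General case: arbitrary polygons

***Lemma 6.*** *The set $Y$ has full measure.*

*Proof.* Take $\theta$ from Lemma 5. Fix $m$ such that $(2Ce^{-\gamma m})^\theta<1/2$ and $H_m(S)\le1/10$ for all exceptional segments.

If the hypothesis of Lemma 3 fails for every $\sigma$, there are polygons $Q_k$ with
$$|Q_k\cap Y|/|Q_k|\to0,\qquad H_m(Q_k)>1/2 .$$
After passing to a subsequence, they converge in the Hausdorff metric to a compact convex set $Q$. We derive a contradiction in each possible dimension of $Q$.

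**Flattening.** Call a segment or triangle a *wedge* if it has a vertex on the diagonal and contains no vertical segment from that vertex. Every wedge contains a smaller one, of the same dimension and with the same vertex, that some iterate of $T$ maps affinely onto a wedge with $D\le K_0L/10$.

To see this, follow the vertex, shrinking the wedge at each step so that it lies in one piece. The vertex visits $(a,a)$ at most once, because $a\mapsto1\mapsto0\mapsto0$. After such a visit it is at $(1,1)$, where no direction into $\Omega$ is vertical. All other steps are aligned, and they multiply the slopes $|\delta d/\delta s|$ by $c<1$.

**$Q$ has interior.** Then $|Q\cap Y|=0$. If a point of $Q$ reached the diagonal, some small triangle in $Q$ would be mapped affinely onto a wedge. Flattening and Lemma 4 would then give $|Q\cap Y|>0$. So no point of $Q$ reaches the diagonal.

For large $k$, no point of $Q_k$ reaches it within $m$ steps. A splitting set meets $\Gamma$, so $\nu(w)=0$ for all $w$. Hölder's inequality and Lemma 2 give $H_m(Q_k)<1/2$.

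**$Q$ is a point.** If it does not reach the diagonal within $m$ steps, the preceding argument applies. If it starts off the diagonal and reaches it within $m$ steps, then all $\xi_w(Q_k)$ tend to zero. If it starts on the diagonal, its orbit visits $(a,a)$ at most once, so $\nu(w)\le1$ for large $k$. In each case $H_m(Q_k)<1/2$ for large $k$.

**$Q$ is a segment.** We first show that it is exceptional, for either admissible mark. If not, flattening gives a subsegment $S$ that some $T^n$ maps affinely onto a segment with $D\le K_0L/10$. Shorten $S$ so that its relative interior contains no vertex of a cell of generation $n$. Let $S'$ be its middle half.

Choose homothetic copies $R_k\subset Q_k$ of $Q_k$, with a fixed ratio $\kappa>0$, that converge to $S'$. For large $k$, at most two cells meet $R_k$. One of them contains a part $R_k'$ with at least half of its area. By (F1),
$$L(T^nR_k')\ge L(T^nS)/8-o(1),\qquad D(T^nR_k')\le D(T^nS)+o(1).$$
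Lemma 4 therefore applies to $T^nR_k'$. It gives $|Q_k\cap Y|\ge B\kappa^2|Q_k|/144$, which is a contradiction. So $Q$ is exceptional.

Now fix a word $w$ of length $m$. If $Q\cap Z_w$ has zero length, then $\mu_w(Q_k)\to0$ by (F1), while $\xi_w\le1$. Otherwise $w$ is used by $Q$ for at least one mark, and
$$\limsup\mu_w(Q_k)\le2\ell_w(Q),\qquad\limsup\xi_w(Q_k)\le\xi_w(Q).$$
Summing over the two marks gives $\limsup H_m(Q_k)\le4/10$, the last contradiction. Lemma 3 now applies. ∎

## V. Intermittent Behaviour and the Rate of Synchronization

We return to arbitrary parameters.

***Lemma 7.*** *Almost every orbit satisfies $\liminf d_n=0$.*

*Proof.* For $\eta>0$, let $Y_\eta$ be the set of points whose height is less than $\eta$ at some time. Take $\theta=1/2$, and fix $m$ with $Ce^{-\gamma m}\le1/4$.

Suppose a point of a polygon $Q$ reaches the diagonal within $m$ steps. Since $T^m$ is Lipschitz, $Y_\eta$ contains a homothetic copy of $Q$ about that point, with a ratio independent of $Q$. So a polygon in which $Y_\eta$ has sufficiently small density has $\nu(w)=0$ for all $w$. Lemma 2 then gives $H_m(Q)\le1/2$.

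By Lemma 3, every $Y_\eta$ has full measure. Since almost no orbit lands exactly on the diagonal, the claim follows. ∎

***Lemma 8.*** *Unless $a=c=1/2$, there is $\eta>0$ such that almost every orbit with $\limsup d_n<\eta$ visits the crossed pieces only finitely often.*

*Proof.* Take $\eta\le B$. Let $W$ be the set of points in the crossed pieces whose orbits keep height at most $\eta$ and return to those pieces infinitely often. It suffices to show that $W$ is null.

Let $\omega$ be the measure with density $1/d$. As $|s-a|\le d/2$ on $W$, we have $\omega(W)\le\eta$. By (3), taking a preimage in a piece multiplies $\omega$ by the factor $\pi\rho$.

The aligned preimages of $(s,d)$ are $(as,\,ad/c)$ and $(1-bs,\,bd/c)$, with factors $a$ and $b$. A crossed preimage has $\alpha+\beta=2(1-s)$, $\alpha-\beta=d/c$ and height at least $B(\alpha+\beta)$. The factors of the two crossed preimages therefore add up to at most
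$$\min\Big(1,\frac{d}{c(1-s)}\Big)\le\Big(\frac d{c(1-s)}\Big)^t,\qquad 0<t<1 .$$

Start a Markov chain $(\bar s_j,\bar d_j)$ at $z\in W$. At each step it applies the first or the second aligned inverse branch, with probabilities $a$ and $b$. Let $N$ be the first time at which $\bar d_j>\eta$. Every point of $W$ returns to $W$ at its next crossed step, so
$$\omega(W)\le\int_WG\,d\omega,\qquad G(z)=c^{-t}\,\mathbb E\sum_{j<N}\Big(\frac{\bar d_j}{1-\bar s_j}\Big)^t .$$

Fix $t$ so small that $a<c^t$ and $\varphi:=(a^{1+t}+b^{1+t})/c^t\ne1$. This is possible because $\varphi$ is analytic in $t$, and is identically one only when $a=b=c$. Each step multiplies $\bar d_j^{\,t}$ by $\varphi$ in expectation. Telescoping up to time $\min(n,N)$ and letting $n\to\infty$ gives

$$\mathbb E\sum_{j<N}\bar d_j^{\,t}\le\frac{(\eta/c)^t}{|\varphi-1|}.\tag{8}$$

If $j=0$, or if step $j$ uses the first branch, then $1-\bar s_j\ge b/2$.

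Otherwise step $j$ uses the second branch, after a maximal run of $k\ge0$ uses of the first. Put $i=j-k-1$. Then $\bar s_i\ge a/2$, and
$$1-\bar s_j=ba^k\bar s_i,\qquad \bar d_j=ba^kc^{-k-1}\bar d_i .$$
Hence $\bar d_j/(1-\bar s_j)\le(2/a)c^{-k-1}\bar d_i$. Given the chain up to time $i$, such a run has probability at most $a^k$.

Since $\sum_k(ac^{-t})^k<\infty$, (8) yields $G\le C''\eta^t$, with $C''$ independent of $\eta$ and $z$. For small $\eta$ we get $\omega(W)\le\omega(W)/2$, so $W$ is null. ∎

*Proof of Theorem 1.* Let $\lambda_\perp<0$. Section IV gives $d_n\to0$ almost everywhere. By Lemma 8, almost every orbit is eventually aligned. The rate then follows from (4), the law of large numbers and Fubini's theorem.

Let $\lambda_\perp\ge0$ and $(a,c)\neq(\frac12,\frac12)$. The random walk (4) has nonnegative drift and is not identically zero, so it is almost surely unbounded above. Hence almost no orbit stays aligned forever. Lemmas 7 and 8 give the second statement.

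If $a=c=1/2$, then $d_n$ is nonincreasing, and Lemma 7 gives the third statement. ∎

## VI. Why Almost Every Initial Condition?

Consider again the example $a=0.7$ of [2]. Here $a^ab^b\approx0.5429$. Almost every orbit synchronizes exactly when $\varepsilon$ lies between the thresholds
$$\tfrac12\big(1\mp a^ab^b\big)\approx0.2286,\ 0.7714,$$
compared with $0.35<\varepsilon<0.65$ from contraction analysis. As $a$ tends to $0$ or $1$, the contraction interval shrinks to the point $1/2$, whereas the exact interval fills $(0,1)$.

The exclusion of a null set is necessary. For $a=0.7$ and $\varepsilon=0.3$, system (1) exchanges the points $(49/73,\,61/73)$ and $(61/73,\,49/73)$. No criterion that forces all orbits to synchronize can therefore cover this coupling. At the same parameters, the left aligned piece has Jacobian $0.4/0.49<1$. The coupled map is thus not even area expanding.

## VII. CONCLUSIONS AND FUTURE WORKS

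### A. Conclusions

For two symmetrically coupled skew tent maps, the sign of the transverse Lyapunov exponent decides the fate of almost every orbit. A negative exponent gives exponential synchronization. A nonnegative one gives intermittency, except for the symmetric map at its threshold. At no positive coupling $\varepsilon<1$ does a set of positive measure stay bounded away from the diagonal.

### B. Future Works

The proof is limited to two oscillators with symmetric coupling. Asymmetric coupling would require a new version of Lemma 5. For larger networks a cell can meet a partial synchronization manifold without meeting the full diagonal, and the present argument does not cover that situation.

## REFERENCES

[1] J. C. Alexander, J. A. Yorke, Z. You and I. Kan. "Riddled basins". *Int. J. Bifurcation and Chaos* 2, 1992, pp. 795–813.

[2] J. C. Botero and J.-J. E. Slotine. "Examples of synchronization in discrete chaotic systems". arXiv:nlin/0609064, 2006.

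[3] M. Cencini and A. Torcini. "Nonlinearly driven transverse synchronization in coupled chaotic systems". arXiv:nlin/0504013, 2005.

[4] P. Glendinning. "Milnor attractors and topological attractors of a piecewise linear map". *Nonlinearity* 14, 2001, pp. 239–257.

[5] M. Hasler and Y. Maistrenko. "An introduction to the synchronization of chaotic systems: coupled skew tent maps". *IEEE Trans. Circuits and Systems I* 44 (10), 1997, pp. 856–866.

[6] J. Jost and K. M. Kolwankar. "Global analysis of synchronization in coupled maps". arXiv:nlin/0409043, 2004.

[7] T. Li, W.-W. Lin, Y. Wang and S.-T. Yau. "Intermittent behaviors in weakly coupled map lattices". arXiv:1711.01457, 2017.

[8] Y. Maistrenko, V. Maistrenko, A. Popovich and E. Mosekilde. "Transverse instability and riddled basins in a system of two coupled logistic maps". *Physical Review E* 57, 1998, p. 2713.

[9] A. S. Pikovsky and P. Grassberger. "Symmetry breaking bifurcation for coupled chaotic attractors". *J. Phys. A* 24, 1991, pp. 4587–4597.

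[10] M. Tsujii. "Absolutely continuous invariant measures for expanding piecewise linear maps". *Inventiones Mathematicae* 143, 2001, pp. 349–373.

[11] J. Zhang and Y. Wang. "Intermittent-synchronization in non-weakly coupled piecewise linear expanding map lattice: a geometric-combinatorics method". arXiv:2507.14646, 2025.
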